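# Expressive completeness of Metric Temporal Logic: arbitrary constants and optimal granularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hunter proved that, for an additive subgroup $K$ of the reals, Metric Temporal Logic with constants from $K$ is as expressive as first-order logic exactly when $K$ is dense. We remove the subgroup hypothesis. For an arbitrary nontrivial set of constants, completeness holds exactly when the set contains arbitrarily close pairs. Density of the generated group does not suffice. We also determine all inclusions between these logics and obtain the optimal quantitative form of completeness: constants with denominator $m$ express all formulas of quantifier depth $k$ with integer constants if and only if $m\ge 2^k-1$. Finally, no nontrivial set of constants admits a finite complete set of first-order definable modalities.

## 1. Setting and results

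### 1.1 The logics

A *signal* assigns an arbitrary subset of $\mathbb R$ to each proposition. We identify a formula with its truth set. For a nonempty interval $I\subseteq(0,\infty)$, the formula $X\,\mathsf U_I\,Y$ holds at $x$ if some $y\in Y$ satisfies $y-x\in I$ and $(x,y)\subseteq X$. Its mirror image is $\mathsf S_I$. We omit the subscript $(0,\infty)$.

Throughout, a *set of constants* is a set $K\subseteq[0,\infty)$ with $0\in K$ and $K\neq\{0\}$. Let $\langle K\rangle$ be the additive group it generates, and put
$$\Delta(K)=\{b-a: a,b\in K,\ a<b\},\qquad \Sigma_r(K)=\{\pm c_1\pm\dots\pm c_r : c_i\in K\}.$$

The logic $\mathrm{MTL}_K$ has Boolean connectives and all $\mathsf U_I,\mathsf S_I$ with endpoints in $K\cup\{\infty\}$. The logic $\mathrm{FO}_K$ is first-order logic with atoms $P(x+c)$, $x+c<y$ and $x+c=y$, for $c\in K\cup -K$. A group $G$ used as a subscript stands for $G\cap[0,\infty)$. Allowing nested terms would not change the expressive power of $\mathrm{FO}_K$, and for a group it would not change quantifier depth either.

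We write $L\le L'$ if every formula of $L$ has an equivalent in $L'$, on all signals and at all times. We write $L\equiv L'$ if this holds in both directions. First-order formulas in such comparisons have one free variable.

A first-order formula $\varphi(x)$ defines a *modality*, whose arguments are the predicates of $\varphi$. A *basis* of $\mathrm{FO}_K$ is a set of $\mathrm{FO}_K$ modalities whose temporal logic is equivalent to $\mathrm{FO}_K$. We use two kinds of modality in particular:

- the *shift* $\mathsf D_cX$ holds at $x$ if $x+c\in X$;
- the *counting modality* $\mathsf C^\ell_nX$ holds at $x$ if $|X\cap(x,x+\ell)|\ge n$.

### 1.2 Previous results

Kamp [K] proved that $\mathsf U,\mathsf S$ are complete for first-order logic of order.

Hirshfeld and Rabinovich [HR07] proved that $\mathrm{MTL}_{\mathbb Z}\not\equiv\mathrm{FO}_{\mathbb Z}$. They showed that no family of modalities of bounded quantifier depth over $(<,+1)$, even with monadic second-order definitions, expresses every $\mathsf C^1_n$. They observed that this also rules out a finite basis for rational constants. That argument uses a common divisor of the constants. In [HR12] they showed that counting modalities are complete for the decidable fragment Q2MLO.

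Hunter, Ouaknine and Worrell [HOW] proved that $\mathrm{MTL}_{\mathbb Q}\equiv \mathrm{FO}_{\mathbb Q}$. The strongest previous results I know on this question are the two theorems of Hunter [H]:

- for a nontrivial subgroup $G$, $\mathrm{MTL}_G\equiv\mathrm{FO}_G$ if and only if $G$ is dense;
- $\mathrm{MTL}_{\mathbb Z}$ with all unit counting modalities is equivalent to $\mathrm{FO}_{\mathbb Z}$.

Later work treats the three-variable property [AHRW, F], timed words [HoOW], and counting without singleton intervals [HM].

Hunter restricts attention to subgroups because $\mathrm{FO}_K\equiv\mathrm{FO}_{\langle K\rangle}$. We show that the corresponding statement for MTL is false.

### 1.3 New results

**Theorem 1 (arbitrary constants).** Let $K,K'$ be sets of constants.

(a) $\mathrm{MTL}_K\equiv\mathrm{FO}_K$ if and only if $\inf\Delta(K)=0$.

(b) $\mathrm{MTL}_K\le\mathrm{MTL}_{K'}$ if and only if $K\subseteq\langle K'\rangle$ and every element of $\Delta(K)$ is at least as large as some element of $\Delta(K')$.

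For subgroups, (a) is Hunter's first theorem. The set $\{0,1,\sqrt2\}$ generates a dense group, yet its logic cannot express "$P$ holds within $3-2\sqrt2$ time units". On the other hand, the closed discrete set $\{\sqrt n:n\ge 0\}$ gives a complete logic.

Theorem 1 comes from an exact trade-off between counting and precision. Let $G\ne\{0\}$ be a subgroup of $\mathbb R$, and let $B\subseteq\mathbb N_{\ge1}\times G_{>0}$. Let $\mathrm{TL}(G,B)$ be the temporal logic with $\mathsf U$, $\mathsf S$, the shifts $\mathsf D_c$ for $c\in G$, and $\mathsf C^\ell_1,\dots,\mathsf C^\ell_n$ for each $(n,\ell)\in B$.

**Theorem 2 (counting versus precision).**

(a) $\mathrm{TL}(G,B)$ expresses $\mathsf D_c$ if and only if $c\in G$.

(b) For $c>0$ and $m\ge1$, it expresses $\mathsf C^c_m$ if and only if $c\in G$ and $c/m\ge \ell/n$ for some $(n,\ell)\in B$.

(c) $\mathrm{TL}(G,B)\equiv\mathrm{FO}_G$ if and only if $\inf\{\ell/n:(n,\ell)\in B\}=0$.

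Part (c) contains both of Hunter's theorems. The next result sharpens completeness even for rational constants.

**Theorem 3 (optimal granularity).** For $k,m\ge1$ the following are equivalent.

(i) $m\ge 2^k-1$.

(ii) $\mathrm{MTL}_{\frac1m\mathbb Z}$ expresses every $\mathrm{FO}_{\mathbb Z}$ formula of quantifier depth at most $k$.

(iii) $\mathrm{MTL}_{\mathbb Z}$ with $\mathsf C^1_1,\dots,\mathsf C^1_m$ expresses every such formula.

For $k\geq2$, the temporal logic with all $\mathrm{FO}_{\mathbb Z}$ modalities of depth at most $k$ is equivalent to $\mathrm{MTL}_{\mathbb Z}$ with $\mathsf C^1_1,\dots,\mathsf C^1_{2^k-1}$.

**Theorem 4 (bases).** $\mathrm{FO}_K$ has a basis of bounded quantifier depth if and only if some $\Sigma_r(K)$ contains arbitrarily small positive numbers. It never has a finite basis.

Finally, one may prescribe the intervals themselves. For an interval $I$ with endpoints $a\le b$, let $\lambda(I)$ be the least positive element of $\{a,b-a\}$. In particular $\lambda((0,\infty))=\infty$.

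**Theorem 5 (arbitrary intervals).** Let $\mathcal I$ be a family of nonempty subintervals of $(0,\infty)$ with $(0,\infty)\in\mathcal I$. Suppose its finite endpoints generate the group $G\neq\{0\}$. The logic with $\mathsf U_I,\mathsf S_I$ for $I\in\mathcal I$ is equivalent to $\mathrm{FO}_G$ if and only if both of the following hold:

(i) the numbers $a$ with $\{a\}\in\mathcal I$ generate $G$;

(ii) $\inf_{I\in\mathcal I}\lambda(I)=0$.

All our lower bounds use signals with finitely many changes in each bounded interval, so the theorems also hold over that class of signals. The proofs use Kamp's theorem, Dirichlet's approximation theorem and the standard facts in Section 2. They do not use the completeness theorems of [HOW, H, HR12] or any separation theorem.

## 2. Preliminaries

Fix a temporal logic $L$ that expresses $\mathsf U,\mathsf S$ and $\mathsf D_c$ for all $c$ in a group $G$. Sets and maps below depend on the signal, and assertions about them are meant for every signal.

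A set, or a condition on $x$, is *definable* if a single $L$-formula defines it on all signals. Definable sets are closed under translation by elements of $G$. An *order formula* is a first-order formula using only $<$, $=$ and finitely many definable sets as unary predicates. We use the following constantly.

**Kamp's theorem** [K]; see also [R]. *Over $(\mathbb R,<)$ with arbitrary unary predicates, every first-order formula with one free variable is expressible with $\mathsf U$ and $\mathsf S$. Hence an order formula with one free variable gives a definable condition.*

A map $F:\mathbb R\to\mathbb R\cup\{\infty\}$ is *order-definable* if an order formula defines the relation $F(x)=y$ on $\mathbb R$. We call $y$ the *$j$-th point of $W$ after $x$* if $y\in W$, $y>x$ and $|W\cap(x,y]|=j$.

**Lemma 6.** Let $F$ be order-definable with $F(x)\ge x$, and let $W_1,\dots,W_q$ be definable. Suppose that whenever $x<F(x)<\infty$, the point $F(x)$ is the $j$-th point of $W_i$ after $x$ for some $i\le q$ and $j\le n$. If $c\in G_{>0}$ and $L$ expresses $\mathsf C^c_1,\dots,\mathsf C^c_n$, then the conditions $F(x)<x+c$ and $F(x)=x+c$ are definable.

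*Proof.* The cases $F(x)=x$, $F(x)=\infty$, and "$F(x)$ is the $j$-th point of $W_i$ after $x$" are definable by Kamp's theorem. The first two cases decide both conditions. In the third, $F(x)<x+c$ is equivalent to $\mathsf C^c_jW_i$, and $F(x)=x+c$ is equivalent to $\mathsf C^c_{j-1}W_i\wedge\neg\mathsf C^c_jW_i\wedge\mathsf D_cW_i$. ∎

Fix finitely many unary predicates. The *$k$-type* of a linear order with these predicates, possibly empty, is the set of sentences of quantifier depth at most $k$ that it satisfies. The following are standard consequences of Ehrenfeucht–Fraïssé games; see [Ro].

**(T1)** There are finitely many $k$-types, each defined by a sentence of depth at most $k$. Concatenation of orders makes them a monoid $M$. With $N=2^k-1$, every $s\in M$ satisfies $s^N=s^{N+1}$.

**(T2)** The truth of a formula $\Psi(u_1,\dots,u_p)$ of depth at most $k$ is determined by the order relations among the $u_i$, the predicates at the $u_i$, and the $k$-types of the open intervals and rays into which they cut the line. Hence $\Psi$ is a Boolean combination of formulas of depth at most $k$, each with at most two free variables.

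**(T3)** If two orders have the same $(k+1)$-type, then for each point of one there is a point of the other with the same $k$-type strictly to its left and the same $k$-type strictly to its right.

An *ideal* is a set $J\subseteq M$ with $MJM\subseteq J$. We call $s$ a *prefix* of $t$ if $t\in sM$, and a *suffix* of $t$ if $t\in Ms$. The next fact is familiar from Schützenberger's theorem [S].

**(T4)** Suppose $s,t$ lie in the same ideals, one is a prefix of the other, and one is a suffix of the other. Then $s=t$.

To see this, note that $s=psq$ implies $s=p^Nsq^N$, and so $s=ps=sq$ by (T1). If $t=sa$, write $s=ptq=ps(aq)$. Then $s=saq=tq$. Thus each of $s,t$ is a prefix of the other, and likewise each is a suffix of the other. Writing $t=sa$ and $s=bt=bsa$ gives $s=sa=t$.

## 3. Quantifier depth $k$ needs counting only up to $2^k-1$

We first treat an order formula evaluated at two points a fixed distance apart. Reducing such properties to counting is in the spirit of [HR12]. The colouring in Step 3 gives the optimal bound.

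**Lemma 7.** Let $k\ge1$, $N=2^k-1$ and $c\in G_{>0}$. Suppose $L$ expresses $\mathsf C^c_1,\dots,\mathsf C^c_N$. Then $\psi(x,x+c)$ is definable for every order formula $\psi(u,v)$ of depth at most $k$.

*Proof.* Let $M$ be the monoid of $k$-types over the predicates of $\psi$. Write $\tau(x,y)$, $\tau(x,y]$, and so on, for the $k$-types of the corresponding intervals.

**Step 1: reduction to ideals.** By (T2), Kamp's theorem and the shift $\mathsf D_c$, it suffices to define the condition $\tau(x,x+c)=s$ for each $s\in M$. By (T4), $\tau(x,y)=s$ holds if and only if

- $\tau(x,y)$ and $s$ lie in the same ideals,
- $\tau(x,y')=s$ for some $y'>x$, and
- $\tau(x',y)=s$ for some $x'<y$.

The second condition is a definable property of $x$, and the third is a definable property of $y$. So it suffices to define $\tau(x,x+c)\in J$ for a fixed ideal $J$. Put
$$F(x)=\inf\{y>x:\tau(x,y)\in J\},\qquad \inf\emptyset=\infty .$$
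This map is order-definable. Since $J$ is an ideal, $F$ is nondecreasing and $\tau(x,y)\in J$ for all $y>F(x)$. Therefore $\tau(x,x+c)\in J$ if and only if
$$F(x)<x+c,\quad\text{or}\quad F(x)=x+c\ \text{ and }\ \tau(x,F(x))\in J.$$
It remains to verify the hypothesis of Lemma 6 with $n=N$.

**Step 2: a crude bound.** Let $W$ be the definable set of finite values of $F$. Suppose $x<F(x)<\infty$. By monotonicity, each point of $W\cap(x,F(x))$ equals $F(x')$ for some $x'<x$. For such $x'$,
$$F(x')=\inf\{y>x:\tau(x',x]\cdot\tau(x,y)\in J\},$$
which depends on $x'$ only through $\tau(x',x]$. Hence
$$|W\cap(x,F(x)]|\le r:=|M|+1 .$$

**Step 3: colouring $W$.** For $w\in W$ put $w_0=w$. Let $w_{j+1}$ be the largest point of $W$ below $w_j$, if there is a largest one. If this sequence ends at $w_j$ with $j<r$, give $w$ the colour $j$. Otherwise give it the colour $(A_1,\dots,A_r,\Gamma)$, where

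- $A_j$ is the $(k+1)$-type of $(w_j,w_{j-1}]$;
- $\Gamma$ is the set of $s\in M$ such that $\tau(w,y)=s$ for points $y>w$ arbitrarily close to $w$.

The set $\Gamma$ is nonempty because $M$ is finite. There are finitely many colours, and each colour class is definable. The following claim therefore finishes the proof.

**Claim.** *If $x<w=F(x)<\infty$, then at most $N$ points of $W\cap(x,w]$ have the colour of $w$.*

By Step 2, $W\cap(x,w]=\{w_0,\dots,w_e\}$ with $e<r$. If $w$ has a numerical colour $j$, then $w_i$ has colour $j-i$ and the claim is clear.

So let the colour of $w$ be $(A_1,\dots,A_r,\Gamma)$, and suppose that $N+1$ of the points have this colour. Then two of them are $w_i$ and $w_{i+d}$ with $d\ge1$ and $Nd\le e$. Comparing their colours gives
$$A_{j+d}=A_j\qquad(1\le j\le r-d).$$
Let $a_j$ be the $k$-type determined by $A_j$, and put $u=a_d\cdots a_1$.

*We first show that $u^N\in J$.* Since $w_r\le x$, the type $\tau(x,w]$ is a suffix of $a_r\cdots a_1$. By periodicity it is a suffix of $u^r$. Choose $s\in\Gamma$. The point $w_{i+d}$ has the same set $\Gamma$, and $\tau(w_{i+d},w_i]=u$, so $s$ is a prefix of $u$. For a suitable $y>w=F(x)$ we have $\tau(x,w]\,s=\tau(x,y)\in J$. Thus $u^{r+1}\in J$. Since $r>N$, (T1) gives $u^N\in J$.

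*We now find $z'\in(x,w)$ with $\tau(x,z')\in J$.* We have $w_{Nd}>x$ and $Nd+1\le r$. Choose $z$ with
$$\max(x,w_{Nd+1})<z<w_{Nd}.$$
Since $A_{Nd+1}=A_1$, (T3) gives $z'\in(w_1,w]$ such that
$$b:=\tau(w_{Nd+1},z)=\tau(w_1,z'),\qquad \tau(z,w_{Nd}]=\tau(z',w].$$
As $k\geq1$, the second equation shows that $(z',w]$ is nonempty, so $z'<w$.

Put $b'=\tau[z,w_{Nd}]$ and $v=a_d\cdots a_2\,b$, with $v=b$ if $d=1$. Then $a_1=bb'$ and $u=vb'$. Cutting $[z,z')$ at $w_{Nd},\dots,w_1$ gives
$$\tau[z,z')=b'\,u^{N-1}v=(b'v)^N=(b'v)^{N+1}=b'\,u^N v\in J .$$
Since $x<z$, it follows that $\tau(x,z')\in J$. This contradicts $z'<F(x)$. ∎

Lemma 7 now lets us remove the metric from a formula one quantifier at a time.

**Proposition 8.** Let $k\ge1$. Every $\mathrm{FO}_K$ formula $\varphi(x)$ of depth at most $k$ is expressible in $\mathrm{TL}(\langle K\rangle,B_k)$, where
$$B_k=\{(2^k-1,\,c): 0<c\in\Sigma_{2^{k+1}}(K)\}.$$

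*Proof.* Let $L$ be this logic, and write $\Sigma_r$ for $\Sigma_r(K)$. We first observe:

$(*)$ If $\psi(u,v)$ is an order formula of depth at most $k$ and $a,b\in\Sigma_{2^k}$, then $\psi(y+a,y+b)$ is a definable condition on $y$.

For $a=b$ this follows from Kamp's theorem and a shift. Otherwise it follows from Lemma 7 with $c=|b-a|$ and a shift.

We prove the following by structural induction. Every $\mathrm{FO}_K$ formula $\varphi(\bar x)$ of depth at most $j\le k$ is equivalent to $\Psi(t_1,\dots,t_p)$, where $\Psi$ is an order formula of depth at most $j$, and each $t_i$ has the form $x+a$ with $x$ in $\bar x$ and $a\in\Sigma_{2^j}$.

Atoms and Boolean connectives are immediate. Consider $\exists y\,\varphi(\bar x,y)$, where $\varphi$ has depth at most $j<k$. By induction and (T2), $\varphi$ is a Boolean combination of order formulas of depth at most $j$, each applied to at most two terms. We treat these pieces as follows.

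- A piece that does not involve $y$ is left unchanged.
- A piece that involves only $y$ is, by $(*)$, equivalent to $X(y)$ for a definable set $X$.
- Any other piece has the form $\psi(x+a,y+b)$. Translation by $-b$ preserves order, so this is equivalent to $\psi'(x+a-b,\,y)$, where $\psi'$ replaces each predicate $X$ of $\psi$ by $\mathsf D_bX$. Here $a-b\in\Sigma_{2^{j+1}}$.

Now $y$ occurs only as a bare variable. Quantifying it gives an order formula of depth at most $j+1$, applied to terms of the required form. This completes the induction.

For a formula with one free variable, a final application of (T2) and $(*)$ gives definability. ∎

## 4. Trading counting for precision

In this section $L=\mathrm{TL}(G,\{(n,\ell)\})$. We show that $L$ expresses $\mathsf C^c_m$ whenever $c\in G$ and $c/m\ge\ell/n$.

For $X\subseteq\mathbb R$ put $f_X(x)=\inf(X\cap(x,\infty))$. This map is nondecreasing and satisfies $f_X(x)\ge x$. All maps are extended to fix $\infty$, and exponents denote iteration. For $y>x$ and $j\geq1$,
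$$|X\cap(x,y)|\ge j\iff f_X^j(x)<y. \tag{1}$$
This is clear for $j=1$. For $j>1$ let $p=f_X(x)$. If $p\ge y$, both sides fail. If $p<y$ and $f_X(p)=p$, then $X$ accumulates at $p$ from the right and both sides hold. Otherwise $p$ is the least point of $X$ above $x$, and induction applies at $p$.

Next, if $g(x)=f_X^j(x)-\varepsilon$, then induction on $q$ gives
$$g^q(x)+q\varepsilon=\bigl(f^j_{X+(q-1)\varepsilon}\circ\dots\circ f^j_{X+\varepsilon}\circ f^j_X\bigr)(x). \tag{2}$$
When $X$ is definable and $\varepsilon\in G$, the map on the right is order-definable.

Call a definable set *sparse* if it has at most $n$ points in every interval $(x,x+\ell]$. We first show that sparse sets can be counted in windows of any length in $G$.

**Lemma 9.** Let $X$ be sparse and put $\nu(x,c)=|X\cap(x,x+c]|$. For all $c\in G_{>0}$ and $j\geq0$, the condition $\nu(x,c)=j$ is definable.

*Proof.* Call $c\in G_{>0}$ *good* if the conclusion holds for all $j$. Sums of good numbers are good, since $\nu(x,c+c')=\nu(x,c)+\nu(x+c,c')$.

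Take $\varepsilon\in G\cap(0,\ell]$ and $j\ge1$. Write $\ell=(q-1)\varepsilon+\varepsilon'$ with $q\ge1$ an integer and $0<\varepsilon'\le\varepsilon$. Let $g=f_X^j-\varepsilon$, let $F$ be the map in (2), and put
$$E_j=\{x:F(x)>x+\ell\}.$$

This set is definable. Indeed, if $F(x)$ is finite, it is a point above $x$ of the sparse set $Y=X+(q-1)\varepsilon$. So $F(x)\le x+\ell$ holds if and only if, for some $i\le n$, the point $F(x)$ is the $i$-th point of $Y$ after $x$ and $\mathsf C^\ell_iY\vee(\mathsf C^\ell_{i-1}Y\wedge\mathsf D_\ell Y)$ holds at $x$.

Moreover,
$$\nu(x,\varepsilon)<j\ \Longrightarrow\ x\in E_j\ \Longrightarrow\ \nu(x,\varepsilon')<j. \tag{3}$$
For the first implication, $\nu(x,\varepsilon)<j$ gives $g(x)>x$. By monotonicity $g^q(x)>x$, so $F(x)>x+q\varepsilon\ge x+\ell$. For the second, $\nu(x,\varepsilon')\ge j$ gives $g(x)\le x+\varepsilon'-\varepsilon\le x$. Then $g^q(x)\le g(x)$, so $F(x)\le x+\ell$.

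The group $G$ is either cyclic or dense. If it is cyclic, take $\varepsilon$ to be its positive generator. Then $\varepsilon'=\varepsilon$, so (3) shows that $\varepsilon$ is good, and we are done.

If $G$ is dense, take $\varepsilon\le\ell/(n+1)$, and let $\eta\in G\cap(0,\varepsilon']$. For any $x'<x$ with $x'\in E_1$, (3) gives $\nu(x',\eta)=0$. Counting $X\cap(x',x+\eta]$ in two ways then yields
$$\nu(x,\eta)=|(X-\eta)\cap(x',x]|-|X\cap(x',x]|. \tag{4}$$
The interval $(x-\ell,x]$ contains $n+1$ disjoint intervals of the form $(x',x'+\varepsilon]$, and one of them misses $X$. By (3) there is therefore always some $x'\in E_1\cap[x-\ell,x)$. For this $x'$, both counts in (4) are at most $n$.

Consequently $\nu(x,\eta)=j$ if and only if there is $x'<x$ in $E_1$ for which the two counts in (4) are at most $n$ and their difference is $j$. This is an order formula in $E_1$, $X$ and $X-\eta$, so $\eta$ is good. Every element of $G_{>0}$ is a sum of such numbers $\eta$. ∎

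**Lemma 10.** If $m\ge1$, $d\in G$ and $d\ge m\ell$, then $L$ expresses $\mathsf C^d_1,\dots,\mathsf C^d_{nm}$.

*Proof.* Let $X$ be any definable set. It suffices to define $|X\cap(x,x+d)|=s$ for each $s<nm$. Let
$$Z=\overline X\cap\neg\mathsf C^\ell_nX,$$
where the topological closure $\overline X$ is definable by Kamp's theorem.

The set $Z$ is sparse. Otherwise there are points $z_0<\dots<z_n<z_0+\ell$ in $Z$. The open interval $(z_0,z_0+\ell)$ then contains $n$ points of $\overline X$, and hence at least $n$ points of $X$. This contradicts $z_0\in Z$.

The number $i=|Z\cap(x,x+d)|$ is at most $n\lceil d/\ell\rceil$. By Lemma 9 and the formula $\mathsf D_dZ$, we can distinguish its values definably. Let $z$ be the last point of $Z$ strictly before $x+d$, or $-\infty$ if there is none. For each fixed $s'$, the condition $|X\cap(z,x+d)|=s'$ is an order formula in the single point $x+d$, so it is definable.

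*Case $i\ge1$.* Here $z$ is the $i$-th point of $Z$ after $x$. Thus each condition $|X\cap(x,z]|=s''$ is an order formula in $x$. Take the disjunction over $s'+s''=s$.

*Case $i=0$.* Here $z$ is the last point of $Z$ in $(-\infty,x]$, or $-\infty$. We claim that
$$|X\cap(x,x+d)|=s\iff X\cap(z,x]=\emptyset\ \text{ and }\ |X\cap(z,x+d)|=s.$$
The right side is definable and clearly implies the left side.

Assume the left side. It suffices to show that $X\cap(z,x]=\emptyset$. Since $s<nm$ and $d\ge m\ell$, some interval $(y,y+\ell)\subseteq(x,x+d)$ contains fewer than $n$ points of $X$. If $X\cap(-\infty,y]$ is empty, we are done. Otherwise let $z^*$ be its supremum. Then $z^*\in\overline X$ and $X\cap(z^*,z^*+\ell)\subseteq(y,y+\ell)$, so $z^*\in Z$. Hence $z^*\le z$, and $X\cap(z,x]\subseteq X\cap(z^*,y]=\emptyset$. ∎

**Proposition 11.** If $c\in G$ and $c/m\ge\ell/n$, then $L$ expresses $\mathsf C^c_m$.

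*Proof.* Let $X$ be definable. Put $g=f_X^m-c$ and $F=g^n+nc$. By (1) and the monotonicity of $g$,
$$x\in\mathsf C^c_mX\iff g(x)<x\iff g^n(x)<x\iff F(x)<x+nc .$$
By (2), $F=h_{nm}\circ\dots\circ h_1$, where each $h_i$ is $f_Y$ for some definable set $Y$. Let $W$ be the definable set of finite values of $F$.

Suppose $x<F(x)<\infty$. Each point of $W\cap(x,F(x)]$ equals $F(x')$ for some $x'\le x$. Put $t_0=x'$ and $t_i=h_i(t_{i-1})$. There is an index $i$ with $t_{i-1}\le x<t_i$. The definition of $f_Y$ then gives $t_i=h_i(x)$, so
$$F(x')=(h_{nm}\circ\dots\circ h_i)(x).$$
There are $nm$ choices for $i$, and therefore $|W\cap(x,F(x)]|\le nm$.

Since $nc\ge m\ell$, Lemma 10 provides $\mathsf C^{nc}_1,\dots,\mathsf C^{nc}_{nm}$. By Lemma 6, the condition $F(x)<x+nc$ is definable. ∎

## 5. Lower bounds and the proof of Theorem 2

Let $\sigma_\delta$ be the signal with $P=\delta\mathbb Z$ and all other propositions empty. These signals are used in [HR07], where $\delta$ is chosen commensurable with the constants. We instead choose $\delta$ generically and use simultaneous approximation.

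A *shift formula* is one whose only modalities are $\mathsf U$, $\mathsf S$ and shifts. We use the following immediate observation.

**(O)** If $X$ and $Y$ have constant truth values on an open interval, so do $X\,\mathsf U\,Y$ and $X\,\mathsf S\,Y$.

**Lemma 12.** Let $\varphi$ be a shift formula whose shifts lie in a group $H$.

(a) There are $c_0,\dots,c_p\in H$ such that, on every $\sigma_\delta$, the boundary of the truth set of $\varphi$ lies in $\bigcup_i(\delta\mathbb Z-c_i)$.

(b) For all but countably many $\delta>0$, there are arbitrarily small $\delta'>0$ such that $\varphi$ has the same truth value at $0$ on $\sigma_\delta$ and on $\sigma_{\delta'}$.

*Proof.* Shifts commute with Boolean connectives, $\mathsf U$ and $\mathsf S$. So on these signals $\varphi$ is equivalent to a $\mathsf U,\mathsf S$-formula in atoms $\mathsf D_{c_0}P,\dots,\mathsf D_{c_p}P$, where the $c_i\in H$ are distinct and we include $c_0=0$. Part (a) follows from (O).

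For (b), rescale time by $t=1/\delta$. The atoms become the sets $\mathbb Z-tc_i$. For all but countably many $t$, the fractional parts of the numbers $-tc_i$ are distinct. Fix such a $t$.

By Dirichlet's simultaneous approximation theorem, there are arbitrarily large $s$ for which every $sc_i$ is as close to an integer as we wish. For such $s$, the fractional parts of the numbers $-(t+s)c_i$ are distinct and in the same order as those of $-tc_i$. For $i=0$ both are $0$.

Choose an increasing bijection of $[0,1]$ that matches the two lists of fractional parts, and extend it to $\mathbb R$ so that it commutes with $+1$. It fixes $0$ and carries each $\mathbb Z-tc_i$ to $\mathbb Z-(t+s)c_i$. Order isomorphisms preserve $\mathsf U$ and $\mathsf S$, so $\delta'=1/(t+s)$ works. ∎

**Proof of Theorem 2.** Sufficiency in (a) holds by definition. Sufficiency in (b) is Proposition 11.

*Necessity of $c\in G$ in (a) and (b).* Take $P=(0,\infty)$ and all other propositions empty. Every formula of $\mathrm{TL}(G,B)$ then has a truth set whose boundary is a finite subset of $G$. This follows by induction. For $\mathsf U$ and $\mathsf S$ use (O). For counting, if $X$ has finite boundary $E$, then the boundary of $\mathsf C^\ell_jX$ lies in $E\cup(E-\ell)$. Since $\mathsf D_cP$ and $\mathsf C^c_mP$ both equal $(-c,\infty)$, expressing either forces $c\in G$.

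*Necessity of the inequality in (b).* Suppose that $c/m<\ell/n$ for all $(n,\ell)\in B$, and that $\varphi$ expresses $\mathsf C^c_mP$. As $\varphi$ is finite, there is $\rho>c/m$ with $\rho\le\ell/j$ for every $\mathsf C^\ell_j$ occurring in $\varphi$.

Let $\delta<\rho$. On $\sigma_\delta$ every truth set has period $\delta$. A nonempty set of period $\delta$ has at least $j$ points in every open interval of length $\ell>j\delta$. So each subformula $\mathsf C^\ell_jX$ can be replaced by $\mathrm{true}\,\mathsf U\,X$. Thus a single shift formula agrees with $\varphi$ on all $\sigma_\delta$ with $\delta<\rho$.

By Lemma 12(b), there are $\delta'<c/m<\delta<\rho$ such that $\varphi$ has the same truth value at $0$ on $\sigma_\delta$ and on $\sigma_{\delta'}$. But at $0$, the formula $\mathsf C^c_mP$ is false on $\sigma_\delta$ and true on $\sigma_{\delta'}$. This is a contradiction.

*Part (c).* Clearly $\mathrm{TL}(G,B)\le\mathrm{FO}_G$. If the infimum is $0$, then (b) provides every $\mathsf C^c_m$ with $c\in G_{>0}$, and Proposition 8 gives completeness. Otherwise fix $c\in G_{>0}$. By (b), the $\mathrm{FO}_G$ modality $\mathsf C^c_m$ is not expressible for large $m$. ∎

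## 6. Proofs of the remaining theorems

**Lemma 13.** If $I\neq(0,\infty)$ has its finite endpoints in $G$, then $\mathrm{TL}(G,\{(1,\lambda(I))\})$ expresses $\mathsf U_I$ and $\mathsf S_I$.

*Proof.* Let $a\le b$ be the endpoints. Every positive finite $c\in\{a,b,b-a\}$ is at least $\lambda(I)$, so Theorem 2(b) provides $\mathsf C^c_1$. Split $I$ into its interior and at most two singletons, and use
$$
\begin{aligned}
X\,\mathsf U_{\{c\}}Y&=\neg\mathsf C^c_1\neg X\wedge\mathsf D_cY,\\
X\,\mathsf U_{(0,c)}Y&=(X\,\mathsf U\,Y)\wedge\mathsf C^c_1Y,\\
X\,\mathsf U_{(a,b)}Y&=X\,\mathsf U_{\{a\}}\bigl(X\wedge (X\,\mathsf U_{(0,b-a)}Y)\bigr)\qquad(0<a<b\le\infty).
\end{aligned}
$$
For $\mathsf S_I$ use the mirror images, noting that the mirror image of $\mathsf C^c_1$ is $\mathsf D_{-c}\mathsf C^c_1$. ∎

**Proof of Theorem 1.** For $0<a\in K$ we have $\mathsf D_aX=\mathrm{true}\,\mathsf U_{\{a\}}X$ and $\mathsf D_{-a}X=\mathrm{true}\,\mathsf S_{\{a\}}X$. Composing these gives all shifts in $\langle K\rangle$. For $a<b$ in $K$ we have $\mathsf C^{b-a}_1X=\mathsf D_{-a}(\mathrm{true}\,\mathsf U_{(a,b)}X)$.

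Conversely, every interval $I\ne(0,\infty)$ of $\mathrm{MTL}_K$ has $\lambda(I)\in\Delta(K)$. Together with Lemma 13, this gives
$$\mathrm{MTL}_K\equiv\mathrm{TL}\bigl(\langle K\rangle,\{1\}\times\Delta(K)\bigr). \tag{5}$$
Part (a) now follows from Theorem 2(c), and part (b) from Theorem 2(a) and (b). ∎

**Proof of Theorem 3.** Put $N=2^k-1$. By (5) and Theorem 2(b), the logics in (ii) and (iii) are equivalent to $\mathrm{TL}(\frac1m\mathbb Z,\{(1,\frac1m)\})$ and $\mathrm{TL}(\mathbb Z,\{(m,1)\})$ respectively.

If $m\ge N$, both express $\mathsf C^c_j$ for all integers $c\ge1$ and all $j\le N$. Proposition 8 then gives (ii) and (iii).

If $m<N$, neither expresses $\mathsf C^1_N$. However, each $\mathsf C^1_jP$ with $j\le N$ has an $\mathrm{FO}_{\mathbb Z}$ definition of depth at most $k$. To write it, quantify the middle one of the $j$ points in $(x,x+1)$ and recurse on the two sides, each of which needs at most $2^{k-1}-1$ points. So (ii) and (iii) fail.

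For the last assertion, one inclusion is (iii) with $m=N$. The other holds because, for $k\ge2$, all modalities of $\mathrm{TL}(\mathbb Z,\{(N,1)\})$ have depth at most $k$. ∎

**Proof of Theorem 4.** Suppose $\Sigma_r(K)$ contains arbitrarily small positive numbers. Take $\mathsf U$, $\mathsf S$, the shifts $\mathsf D_{\pm c}$ for $c\in K$, and $\mathsf C^\varepsilon_1$ for $0<\varepsilon\in\Sigma_r(K)$. These have $\mathrm{FO}_K$ definitions of depth at most $r+1$. They form a basis by Theorem 2(c).

Suppose instead that the positive elements of each $\Sigma_r(K)$ are bounded away from $0$. By Proposition 8, all modalities of depth at most $k$ are expressible in $\mathrm{TL}(\langle K\rangle,B_k)$. This logic is incomplete by Theorem 2(c). So there is no basis of depth at most $k$, for any $k$.

A finite basis would use only constants from some finite set of constants $K_0\subseteq K$. It would then be a bounded-depth basis of $\mathrm{FO}_{K_0}$. This is impossible, because every $\Sigma_r(K_0)$ is finite. ∎

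**Proof of Theorem 5.** *Necessity of (ii)* follows from Lemma 13 and Theorem 2(c).

*Necessity of (i).* Let $H$ be the group generated by the numbers $a$ with $\{a\}\in\mathcal I$. Suppose that $\varphi$ expresses $\mathsf D_cP$ for some $c\in G\setminus H$. Let $\delta$ be smaller than $\lambda(I)$ for every $I$ occurring in $\varphi$. If such an $I$ has endpoints $a\le b$, and $X,Y$ have period $\delta$, then $X\,\mathsf U_I\,Y$ is equivalent to

- $X\,\mathsf U\,Y$, if $a=0$;
- "$X=\mathbb R$ and $Y\ne\emptyset$", if $0<a<b$;
- "$X=\mathbb R$ and $\mathsf D_aY$", if $I=\{a\}$.

The case of $\mathsf S_I$ is symmetric. So a single shift formula with shifts in $H$ defines $\delta\mathbb Z-c$ on $\sigma_\delta$ for all small $\delta$.

By Lemma 12(a), there are $c_0,\dots,c_p\in H$ such that every small $\delta$ satisfies $c-c_i\in\delta\mathbb Z$ for some $i$. Each $c-c_i$ is nonzero, so this can hold for only countably many $\delta$. This is a contradiction.

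*Sufficiency.* By (i), all shifts in $G$ are expressible. Take $I\in\mathcal I$ with endpoints $a\le b$ and $\lambda=\lambda(I)<\infty$. Given $X$, put
$$A=\begin{cases}X\,\mathsf U_I\,\mathrm{true}&\text{if }\lambda=a,\\ \mathsf D_{-a}\neg(\mathrm{true}\,\mathsf U_I\,\neg X)&\text{otherwise.}\end{cases}$$
In both cases, $t\in A$ implies $(t,t+\lambda)\subseteq X$. Also, $t\in A$ whenever $X$ contains a neighbourhood of $[t,t+\lambda]$.

The formulas $A\,\mathsf U\,\mathrm{true}$ and $A\,\mathsf S\,\mathrm{true}$ say that $A$ holds throughout some interval immediately after, respectively before, the current point. Hence $(x,x+2\lambda)\subseteq X$ if and only if
$$(A\,\mathsf U\,\mathrm{true})\wedge\mathsf D_\lambda\bigl(X\wedge(A\,\mathsf S\,\mathrm{true})\bigr)$$
holds at $x$. So $\mathsf C^{2\lambda}_1$ is expressible. Condition (ii) and Theorem 2(c) give completeness. ∎
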